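\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HF}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Hankel determinants and the weak Lefschetz property]{Hankel determinants and the weak Lefschetz property of monomial algebras of small type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Nagel decided the weak Lefschetz property for many Artinian quotients of $K[x,y,z]$ by four monomials. We arrange the remaining ideals in one-parameter families, indexed by $3\times 3$ arrays with constant line sum. In characteristic zero, the property fails infinitely often in a family if and only if the array has odd line sum and two equal rows or columns. It then fails exactly for the odd values of the parameter. For all other families we bound the failures explicitly. It follows that the conjecture of Migliore, Mir\'o-Roig, and Nagel on level algebras holds for every triple of exponents, apart from finitely many values of the parameter. We prove it for all values in a range of triples that reaches up to the two known exceptions; the full conjecture remains open. We also prove two conjectures of Cook and Nagel, on mirror symmetric regions and on algebras of type two in positive characteristic, the latter with an optimal bound.
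\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I$ be an Artinian monomial ideal of $R=K[x,y,z]$, where $K$ is an infinite field. One says that $R/I$ has the \emph{weak Lefschetz property} if multiplication by a general linear form has maximal rank between any two consecutive graded components. In characteristic zero this is always so when $I$ has three generators \cite{St}. A fourth generator can destroy the property, as Togliatti's example $(x^3,y^3,z^3,xyz)$ shows.

Cook and Nagel \cite{CN} attached to $I$ and a degree $d$ a punctured triangle $T_d(I)$. Its bi-adjacency matrix $Z(T_d(I))$ represents the multiplication $[R/I]_{d-2}\to[R/I]_{d-1}$, and its determinant is a signed count of lozenge tilings. With this tool they classified the algebras of type two with the weak Lefschetz property in characteristic zero, and they decided many almost complete intersections
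\[
 I=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma),\qquad \alpha,\beta,\gamma>0 .
\]
These parts of their work reappeared in \cite{CN16,CN21}; we follow the numbering of \cite{CN}.

Our main result concerns almost complete intersections in characteristic zero. Building on \cite{BK,MMN}, Cook and Nagel \cite[Theorem 10.9]{CN} showed that the property can fail only if $d=\frac13(a+b+c+\alpha+\beta+\gamma)$ is an integer and $T_d(I)$ is a hexagon with a triangular hole. Write $\sigma=\alpha+\beta+\gamma$. The hole has side length $M=d-\sigma$, and the rest of the shape is recorded by the array
\[
 \cQ=\begin{pmatrix}\alpha&\beta&\gamma\\ A&B&C\\ \sigma-\alpha-A&\sigma-\beta-B&\sigma-\gamma-C\end{pmatrix},\qquad (A,B,C)=(d-a,d-b,d-c).
\]
Its entries are nonnegative, and each row and column sums to $\sigma$. The property holds when $M$ is even. For odd $M$, their theorem gives the answer only for special positions of the hole: on the boundary, at or next to the center, or, for some parities, on an axis of symmetry. We treat every position (see Theorem~\ref{thm:main}). If $\cQ$ has two equal rows or two equal columns, then the property fails precisely when $\sigma$ and $M$ are both odd. For any other $\cQ$, it fails for at most $\frac14(\alpha^2+\beta^2+\gamma^2)$ values of $M$, and these are explicitly bounded. Such isolated failures occur for infinitely many arrays (see Example~\ref{ex:sporadic}).

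The algebra is level if $(a,b,c)=(\alpha+t,\beta+t,\gamma+t)$. Suppose $\alpha\le\beta\le\gamma\le 2(\alpha+\beta)$, $3\mid\sigma$, and $t\ge\sigma/3$. Migliore, Mir\'o-Roig, and Nagel \cite[Conjecture 6.8]{MMN} conjectured that the property then fails only for $(\alpha,\beta,\gamma,t)=(2,9,13,9)$ and $(3,7,14,9)$, and when $t$ is even, $\sigma$ is odd, and two of $\alpha,\beta,\gamma$ agree. The most recent progress is due to Booth and Vraciu. In \cite{BV1} they confirm the conjecture for $t=\sigma/3+1$ and $\gamma\ge2(\alpha+\beta)-9$. In \cite{BV2} they show that only finitely many $t$ can fail if $\alpha<\beta<\gamma$ and $\alpha+\beta\le\gamma\le2\beta-\alpha$, and they settle cases with $\alpha=1$ and $\gamma-\beta\le4$.

We prove the conjecture for every triple and all but at most $\sigma^2/12$ values of $t$. Moreover, we prove it for all $t$ unless
\begin{equation}\label{eq:open}
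 \alpha\ge2,\qquad \beta-\alpha\ge4,\qquad \gamma-\beta\ge4,\qquad 2(\alpha+\beta)-\gamma\ge6
\end{equation}
(see Theorem~\ref{thm:level}). Each of these four inequalities is an equality for one of the two exceptional triples. We do not prove the conjecture in full.

Two conjectures from \cite{CN} are settled completely. First, we determine the rank of $Z(T)$ for a mirror symmetric region $T$ with axial punctures (see Theorem~\ref{thm:mirror}), which proves \cite[Conjecture 7.6]{CN}. Second, we show that the classification in type two is valid in every characteristic $p\ge\lfloor\frac12(a+b+c)\rfloor$ and that this bound is optimal (see Theorem~\ref{thm:type-two}). This proves \cite[Conjecture 9.10]{CN}. The general bound in \cite[Proposition 9.8]{CN} is exponential in $(a+b+c)^2$.

Several of our tools have precedents. The decomposition in Section~\ref{sec:mirror} is a linear algebra counterpart of Ciucu's factorization theorem \cite{Ci}. Polynomial dependence on the size of the hole is used in \cite{CEKZ,CN,BV1}. Discrete Selberg sums for these regions occur in \cite{CEKZ}. Rosengren \cite{Ro} combined them with Christoffel's formula and Askey--Wilson polynomials to count unsigned tilings, and he found a reflection symmetry of the kind in Corollary~\ref{cor:regge}. Subsection~\ref{sub:level} applies a similar idea to the signed count.

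Section~\ref{sec:tools} collects two tools. Mirror symmetric regions and algebras of type two are treated in Sections~\ref{sec:mirror} and~\ref{sec:type-two}. Section~\ref{sec:aci} contains the results on almost complete intersections, and Section~\ref{sec:open} describes what is left open.

\section{Ideals and binary forms}\label{sec:tools}

We write $e_+=\max\{e,0\}$ and $\HF(m)=\prod_{i=0}^{m-1}i!$. Rising and falling factorials are denoted by $(X)_m$ and $X^{\underline m}$. Throughout, $n=d-1$.

Put $\ell=x+y+z$ and $S=R/(\ell)$. For a monomial ideal $I$, the form $\ell$ gives the same ranks as a general linear form \cite[Proposition 2.2]{MMN}. The map $\times\ell:[R/I]_{d-2}\to[R/I]_{d-1}$ has matrix $Z(T_d(I))^{\rm T}$ by \cite[Proposition 8.10]{CN}, and its cokernel is $[S/IS]_n$.

Let $x,y,z$ act on $D=K[u-w,v-w]$ as $\partial_u,\partial_v,\partial_w$. Since $\ell$ acts as zero, $D$ is an $S$-module. We use the following form of Macaulay duality.

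\begin{lemma}\label{lem:dual}
Let the characteristic of $K$ be zero or at least $d$. Then $[S/IS]_n$ is dual to the space of forms $F\in D_n$ that are annihilated by the generators of $I$. Moreover, $x^eF=0$ if and only if $(v-w)^{(d-e)_+}$ divides $F$. The same holds for $y^e$ with $u-w$, and for $z^e$ with $u-v$.
\end{lemma}
\begin{proof}
In the coordinates $u-w$ and $v-w$, the elements $x$ and $y$ act as the two partial derivatives. Hence $S_i\times D_i\to K$ is a perfect pairing for $i\le n$, which gives the first claim. Also, $x^eF=0$ means that $F$ has degree less than $e$ in $u-w$. The other cases follow by symmetry.
\end{proof}

Let $K[\tau]_{<m}$ be the space of polynomials of degree less than $m$. We define $\int_0^1\tau^i\,d\tau=1/(i+1)$ whenever $i+1\ne0$ in $K$.

\begin{lemma}\label{lem:beta}
Let $\lambda,\mu\ge0$ and $m_1,m_2\ge1$ be integers, and let the characteristic of $K$ be zero or at least $\lambda+\mu+m_1+m_2$. Then the pairing $\int_0^1\tau^\lambda(1-\tau)^\mu fg\,d\tau$ on $K[\tau]_{<m_1}\times K[\tau]_{<m_2}$ has rank $m=\min\{m_1,m_2\}$.
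\end{lemma}
\begin{proof}
By Selberg's integral \cite{Se}, the leading $m\times m$ minor in the monomial bases is
\[
 \prod_{i=0}^{m-1}\frac{i!\,(\lambda+i)!\,(\mu+i)!}{(\lambda+\mu+m+i)!}.
\]
All these factorials are units in $K$.
\end{proof}

\section{Mirror symmetric regions}\label{sec:mirror}

Let $b,h_i,e_i$ be nonnegative integers, and consider
\[
 I=\big(y^{d-b},\,z^{d-b},\,x^{h_1}(yz)^{e_1},\ldots,x^{h_m}(yz)^{e_m}\big).
\]
The axial punctures of $T_d(I)$ have side lengths $d_i=d-h_i-2e_i$. We assume
\begin{equation}\label{eq:mirror}
 d_i\ge0,\qquad 2b+d_1+\cdots+d_m=d,\qquad h_i\ge h_{i+1}+d_{i+1}.
\end{equation}
This covers all regions satisfying \cite[Assumption 7.1]{CN}; see \cite[Remark 7.3]{CN}.

\begin{theorem}\label{thm:mirror}
Assume \eqref{eq:mirror}, and let $q$ be the number of odd $d_i$. If the characteristic of $K$ is zero, or is odd and at least $d$, then
\[
 \dim_K[S/IS]_{d-1}=\lfloor q/2\rfloor .
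\]
\end{theorem}
\begin{proof}
Identify $S$ with $K[y,z]$, so that $x=-(y+z)$. The involution $y\leftrightarrow z$ preserves $IS$. For $\varepsilon\in\{0,1\}$, its $(-1)^\varepsilon$-eigenspace in $S_n$ has the basis
\[
 v_k=(y-z)^\varepsilon(y+z)^{n-\varepsilon-2k}(yz)^k,\qquad 0\le 2k\le n-\varepsilon .
\]
In this eigenspace, the multiples of $x^{h_i}(yz)^{e_i}$ are spanned by the $v_k$ with $e_i\le k<e_i+\lceil (d_i-\varepsilon)/2\rceil$. These ranges are disjoint, because $2e_{i+1}\ge d-h_i=2e_i+d_i$. As $d\equiv q\pmod 2$, the number of indices lying in none of them is
\[
 N_0=b-\lfloor q/2\rfloor\quad\text{if }\varepsilon=0,\qquad N_1=b+\lfloor q/2\rfloor\quad\text{if }\varepsilon=1.
\]

The generators $y^{d-b}$ and $z^{d-b}$ contribute the $b$ forms $(yz)^r\big(y^{n-2r}+(-1)^\varepsilon z^{n-2r}\big)$ with $0\le r<b$. By the classical expansions of $y^i\pm z^i$ in terms of $y+z$ and $yz$, the coefficient of $v_k$ in the $r$-th form is
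\[
 (-1)^{k-r}(n-2r)^{1-\varepsilon}\,\frac{(n-b-k)!}{k!\,(n-\varepsilon-2k)!}\,f_r(k),
 \qquad f_r(k)=k^{\underline r}\prod_{i=r+1}^{b-1}(n-i-k).
\]
Here $n-2r\ge1$ and $n-b-k\ge0$, since $2b\le d$. Thus the factor in front of $f_r(k)$ is a unit depending on $r$ times a unit depending on $k$.

Each $f_r$ has degree $b-1$, vanishes at $0,\ldots,r-1$, and does not vanish at $r$. So $f_0,\ldots,f_{b-1}$ form a basis of the polynomials of degree less than $b$, and their values at $N_\varepsilon$ distinct points form a matrix of rank $\min\{b,N_\varepsilon\}$. The cokernel therefore has dimension $(N_0-b)_++(N_1-b)_+=\lfloor q/2\rfloor$.
\end{proof}

For the balanced regions of \cite[Assumption 7.1]{CN} this proves \cite[Conjecture 7.6]{CN}.

\begin{corollary}
For such a region $T\subset\mathcal T_d$, one has $\det Z(T)\ne0$ if and only if at most one axial puncture has odd side length. In this case every odd prime divisor of $\det Z(T)$ is less than $d$.
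\end{corollary}

\section{Algebras of type two}\label{sec:type-two}

By \cite[Lemma 9.1]{CN}, if $R/I$ has type two, then, after permuting the variables,
\begin{equation}\label{eq:type-two}
 I=(x^a,y^b,z^c,x^\alpha y^\beta,x^\alpha z^\gamma),\qquad 0<\alpha<a,\quad 0<\beta<b,\quad 0<\gamma\le c.
\end{equation}
The last generator is redundant if $\gamma=c$.

\begin{proposition}\label{prop:type-two}
Let $I$ be as in \eqref{eq:type-two}, let the characteristic of $K$ be zero or at least $d$, and put $a'=\min\{a,d\}$. Then
\begin{equation}\label{eq:ci}
 \dim_K[S/(x^a,y^b,z^c)]_{d-1}=\big(a'-(d-b)_+-(d-c)_+\big)_+ .
\end{equation}
If $d\le\alpha$, this is also $\dim_K[S/IS]_{d-1}$. If $d>\alpha$, then
\[
 \dim_K[S/IS]_{d-1}=(\alpha-B-C)_++\big(a'-\alpha-B'-C'-(B+C-\alpha)_+\big)_+,
\]
where $B=\min\{(d-b)_+,\alpha\}$, $C=\min\{(d-c)_+,\alpha\}$, $B'=(d-\alpha-\beta)_+$, and $C'=(d-\alpha-\gamma)_+$.
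\end{proposition}
\begin{proof}
Write $F\in D_n$ as $(v-w)^nP(\tau)$ with $\tau=(u-w)/(v-w)$. By Lemma~\ref{lem:dual}, $x^a,y^b,z^c$ annihilate $F$ if and only if $\deg P<a'$ and $\tau^{(d-b)_+}(1-\tau)^{(d-c)_+}$ divides $P$. This gives \eqref{eq:ci} and the case $d\le\alpha$.

Let $d>\alpha$. Since $x^\alpha F=(v-w)^{n-\alpha}P^{(\alpha)}(\tau)$, the other two generators annihilate $F$ if and only if $\tau^{B'}(1-\tau)^{C'}$ divides $P^{(\alpha)}$. Given this condition, we may replace $(d-b)_+$ and $(d-c)_+$ by $B$ and $C$, because $\alpha+B'\ge d-b$ and $\alpha+C'\ge d-c$.

Let $V$ be the space of multiples of $\tau^B(1-\tau)^C$ in $K[\tau]_{<a'}$, and let $W\subset K[\tau]_{<a'-\alpha}$ be its image under $P\mapsto P^{(\alpha)}$. The kernel of $V\to W$ has dimension $(\alpha-B-C)_+$. Put $m=(B+C-\alpha)_+$. We claim that $W$ consists of the $Q\in K[\tau]_{<a'-\alpha}$ with
\[
 \int_0^1 Q\,\tau^{\alpha-B}(1-\tau)^{\alpha-C}g\,d\tau=0\qquad\text{for all }g\in K[\tau]_{<m}.
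\]
If $m=0$, then $\dim W=a'-\alpha$ and the claim holds. Let $m>0$. The factor multiplying $Q$ has degree less than $\alpha$. So for $Q=P^{(\alpha)}$ with $P\in V$, integrating by parts $\alpha$ times leaves only boundary terms, and these vanish. Furthermore, both spaces have dimension $(a'-B-C)_+$, by Lemma~\ref{lem:beta}. This proves the claim.

Finally, write $Q=\tau^{B'}(1-\tau)^{C'}f$ with $\deg f<a'-\alpha-B'-C'$. By Lemma~\ref{lem:beta}, the $f$ with $Q\in W$ form a space of dimension $(a'-\alpha-B'-C'-m)_+$. Both uses of that lemma require only that the characteristic be zero or at least $a'$.
\end{proof}

\begin{theorem}\label{thm:type-two}
Let $I$ be as in \eqref{eq:type-two}, and let $K$ have characteristic $p\ge\lfloor\frac12(a+b+c)\rfloor$. Then multiplication by a general linear form on $R/I$ has, in every degree, the same rank as in characteristic zero. In particular, the classification in \cite[Theorem 9.2]{CN} is valid over $K$.
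\end{theorem}
\begin{proof}
In degrees less than $p$, the Hilbert function of $S/IS$ is the same in both characteristics, by Proposition~\ref{prop:type-two}. It remains to show, in both characteristics, that $[S/J]_p=0$ for $J=(x^a,y^b,z^c)S$.

We have $a+b+c\le2p+1$. If one exponent exceeds $p$, say $a$, then $b+c\le p$ and already $[S/(y^b,z^c)]_p=0$. Otherwise \eqref{eq:ci} with $d=p$ gives $\dim[S/J]_{p-1}\le1$. Suppose $\varphi\ne0$ is a linear functional on $[S/J]_p$. Since $\dim S_1=2$, there is a linear form $L\neq0$ with $\varphi(L\cdot[S/J]_{p-1})=0$. Hence $[S/(J,L)]_p\ne0$. But $S/(L)$ is a polynomial ring in one variable, in which one of $x^a,y^b,z^c$ is a nonzero form of degree at most $p$. This is a contradiction.
\end{proof}

\begin{example}
The bound cannot be lowered. For an odd prime $p$, let $I=(x^p,y^p,z^2,x^{p-1}y^{p-1})$, so that $p=\frac12(a+b+c)-1$. In characteristic zero, $R/I$ has the weak Lefschetz property by \cite[Theorem 9.2]{CN}. Both $[R/I]_{p-1}$ and $[R/I]_p$ have dimension $2p-1$. In characteristic $p$ we have $x^p+y^p=-z^p$ in $S$, so $\dim[IS]_p\le p<\dim S_p$. Thus the property fails.
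\end{example}

\section{Almost complete intersections}\label{sec:aci}

In this section $K$ has characteristic zero. All matrices have rational entries, so we may compute over the real numbers.

Let $\cQ$ be a $3\times3$ array of nonnegative integers whose rows and columns all sum to $\sigma>0$. Denote its rows by
\[
 (\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma),\qquad (A_1,A_2,A_3)=(A,B,C),\qquad (\rho_1,\rho_2,\rho_3).
\]
For an integer $M\ge0$, put $d=\sigma+M$ and
\[
 I=I(\cQ,M)=(x^{d-A},y^{d-B},z^{d-C},x^\alpha y^\beta z^\gamma).
\]
We call $(\cQ,M)$ \emph{regular} if $[S/IS]_{d-1}=0$. We need three facts from \cite{CN} about ideals with four minimal generators and $\alpha,\beta,\gamma>0$.
\begin{enumerate}
\item If such an ideal is not of the form $I(\cQ,M)$, then the weak Lefschetz property holds \cite[Theorem 10.9(a)]{CN}.
\item For $I(\cQ,M)$, the property is equivalent to regularity \cite[Proposition 10.7]{CN}.
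\item The property holds if $M$ is even, since then $T_d(I)$ is tileable and all tilings have the same sign \cite[Theorem 4.5 and Proposition 6.13]{CN}.
\end{enumerate}
Condition (II) of \cite[Theorem 10.9]{CN} is printed as a divisibility by $6$. What its proof uses is that $M$ is even.

\subsection{A Hankel determinant}

\begin{proposition}\label{prop:hankel}
For $\max\{B,\gamma\}\le\nu\le n-\max\{C,\beta\}$, put
\[
 w(\nu)=\frac{(-1)^\nu\,\nu!\,(n-\nu)!}{(\nu-B)!\,(\nu-\gamma)!\,(n-C-\nu)!\,(n-\beta-\nu)!}.
\]
Then $(\cQ,M)$ is regular if and only if the form $\sum_\nu w(\nu)P(\nu)Q(\nu)$ is nondegenerate on the polynomials of degree less than $M$.
\end{proposition}
\begin{proof}
Use the coordinates $X=u-v$ and $Y=u-w$ on $D$. Then $x,y,z$ act as $\partial_X+\partial_Y$, $-\partial_X$, $-\partial_Y$. By Lemma~\ref{lem:dual}, regularity means that the two $M$-dimensional spaces
\[
 (Y-X)^AY^BX^CD_{M-1}\qquad\text{and}\qquad(\partial_X+\partial_Y)^\alpha\partial_X^\beta\partial_Y^\gamma S_{M-1}
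\]
are perfectly paired. For $0\le i<M$ and $0\le\nu\le A+M-1$ we have
\[
 \binom{A}{\nu-i}=\frac{A!\;\nu^{\underline i}\,(A+M-1-\nu)^{\underline{M-1-i}}}{\nu!\,(A+M-1-\nu)!}.
\]
By a dimension count, the first space therefore consists of the forms
\[
 \sum_{\nu=B}^{n-C}\frac{(-1)^\nu P(\nu)}{(\nu-B)!\,(n-C-\nu)!}\,Y^\nu X^{n-\nu},\qquad \deg P<M.
\]
Likewise, the elements of the second space have coefficient $Q(\nu)/\big((\nu-\gamma)!\,(n-\beta-\nu)!\big)$ at $\partial_Y^\nu\partial_X^{n-\nu}$, where $\deg Q<M$. The $\nu$-th monomials pair to $\nu!\,(n-\nu)!$.
\end{proof}

From now on, indices $i$ are read modulo $3$. There are integers $k_i,l_i$ with
\begin{equation}\label{eq:kl}
 \alpha_i=k_i+l_i,\qquad A_i=k_{i-1}+l_{i+1},\qquad \rho_i=k_{i+1}+l_{i-1}.
\end{equation}
Indeed, one can choose $k_1$ freely and solve for the others in turn. The solutions are the pairs $(k+h,l-h)$ with $h\in\ZZ$, where $h$ is added to or subtracted from each coordinate. The entries of $\cQ$ are the nine sums $k_i+l_{i'}$, so the solution with $\min k_i=0$ is nonnegative.

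We call $\cQ$ \emph{symmetric} if it has two equal rows or two equal columns. By \eqref{eq:kl}, each of these six possible coincidences says that $l_{\pi(i)}-k_i$ is independent of $i$ for a certain permutation $\pi$, and every permutation occurs once. Thus $\cQ$ is symmetric if and only if the multiset of the $l_i$ is a translate of the multiset of the $k_i$.

\begin{corollary}\label{cor:regge}
Regularity of $(\cQ,M)$ is unaffected by permuting the $k_i$, permuting the $l_i$, or permuting the rows or the columns of $\cQ$. If $\cQ$ has a zero entry, then $(\cQ,M)$ is regular.
\end{corollary}
\begin{proof}
Permuting columns amounts to permuting variables. Interchanging $k_1$ and $k_3$ interchanges $B$ and $\gamma$ and fixes $C$ and $\beta$, so it preserves $w$. The same is true of $l_1\leftrightarrow l_2$, which interchanges $C$ and $\beta$. Conjugating by cyclic permutations of the columns gives all transpositions of the $k_i$ and of the $l_i$.

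The substitution $(k_i,l_i)\mapsto(k_{i-1},l_{i+1})$ permutes the rows cyclically. The substitution $(k,l)\mapsto(l,k)$ interchanges the last two rows. Up to permutations of the $k_i$ and of the $l_i$, it is also the interchange of the last two columns. This proves the first assertion.

For the second, we may assume $\alpha=0$. Then $\gamma-B=\rho_2\ge0$ and $\beta-C=\rho_3\ge0$. So $w$ is supported on exactly $M$ points, and the form is nondegenerate.
\end{proof}

\subsection{Growing the puncture}

For a solution of \eqref{eq:kl} in nonnegative integers, put $E_i=k_il_i$, $\theta_i=\frac12(A_i-\rho_i)$, and
\begin{gather*}
 E_{k,l}=\sum_iE_i,\qquad c_{k,l}=\prod_i\frac{\HF(k_i)\HF(l_i)}{\HF(\alpha_i)},\qquad \Theta_{k,l}=\sum_iE_i\theta_i,\\
 \Omega_{k,l}=\sum_iE_i\Big(\frac{\theta_i^2}2+\frac{k_i^2+l_i^2-2}{24}\Big)+E_1E_2+E_2E_3+E_3E_1 .
\end{gather*}

\begin{lemma}\label{lem:expansion}
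For fixed $\cQ$, there is a polynomial $\Delta$ such that, for odd $M$, the pair $(\cQ,M)$ is regular if and only if $\Delta(M)\ne0$. It is a sum of polynomials $\Delta_{k,l}$, one for each nonnegative solution of \eqref{eq:kl}. With $\tM=M+\sigma/2\to\infty$,
\[
 \Delta_{k,l}(M)=\pm c_{k,l}\,\tM^{E_{k,l}}\exp\Big(\frac{\Theta_{k,l}}{\tM}-\frac{\Omega_{k,l}}{\tM^2}+O(\tM^{-3})\Big).
\]
If $\Delta\neq0$, then no integer root of $\Delta$ exceeds $(\sigma+1)^{\sigma^2}$.
\end{lemma}
\begin{proof}
Write $(x_1,x_2,x_3)=(x,y,z)$ and $a_i=d-A_i$. We proceed in four steps.

\emph{Step 1: The matrix.} Let $\pi_i:S\to K[\tau]/(\tau^{\alpha_i})$ send $(x_i,x_{i+1},x_{i-1})$ to $(\tau,1-\tau,-1)$. A form lies in the kernel of $\pi_i$ if and only if $x_i^{\alpha_i}$ divides it. Hence the three maps identify $[S/(x^\alpha y^\beta z^\gamma)]_n$ with $\bigoplus_iK[\tau]/(\tau^{\alpha_i})$, as both have dimension $\sigma$.

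Regularity means that the $\sigma$ monomials $x_i^{a_i}x_{i+1}^rx_{i-1}^s$ with $r+s=A_i-1$ map to a basis. Take their images as the columns of a matrix, with three column blocks and three row blocks. The displayed monomial has components
\[
 0,\qquad (-1)^{a_i}\tau^r(1-\tau)^s,\qquad (-1)^r\tau^s(1-\tau)^{a_i}
\]
in the row blocks $i$, $i+1$, $i-1$, respectively. For odd $M$, the entries are polynomials in $M$. Let $\Delta$ be the determinant.

After multiplying each row belonging to $\tau^m$ by $m!$, its entries are integer polynomials whose coefficients have absolute sum at most $(\sigma+1)^m$. The corresponding sum for the determinant is at most $\sigma!\,(\sigma+1)^{\binom\sigma2}\le(\sigma+1)^{\sigma^2}$. A nonzero integer root divides the lowest nonzero coefficient, which gives the last claim.

\emph{Step 2: Expansion.} Expand $\Delta$ multilinearly, sending each column to one of its two row blocks. In a nonzero term, row block $i$ receives $k_i$ columns from column block $i+1$ and $l_i$ columns from column block $i-1$, where $(k,l)$ solves \eqref{eq:kl}. Each term is, up to sign, a product of three minors. Let $\Delta_{k,l}$ be the sum of the terms belonging to $(k,l)$.

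In a component of $\tau$-adic order $o$, the coefficient of $\tau^m$ has degree at most $m-o$ in $M$. So the degree of a term is at most $\sum_i\binom{\alpha_i}2$ minus the sum of the orders of the chosen components. This sum is smallest for the \emph{principal} term, in which each column block $i$ sends the columns with $r<l_{i+1}$ to row block $i+1$. There the bound is $E_{k,l}$. If the total of the exponents $r$ in the columns so sent is raised by $e$, then the bound drops by $2e$. Thus all other terms have degree at most $E_{k,l}-4$, except those obtained by exchanging the columns $r=l_{i+1}-1$ and $r=l_{i+1}$ in a single column block $i$.

\emph{Step 3: The principal term.} Unimodular column operations turn the columns in row block $i$ into $(1-\tau)^{a_{i+1}+s}$ with $0\le s<k_i$, and $(1-\tau)^{A_{i-1}-l_i+r}$ with $0\le r<l_i$. Since $a_{i+1}-A_{i-1}=M+A_i$, Vandermonde's determinant evaluates this minor as
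\[
 \pm\frac{\HF(k_i)\HF(l_i)}{\HF(\alpha_i)}\prod_{s<k_i}\prod_{r<l_i}(M+A_i+l_i+s-r).
\]
The $E_i$ factors have mean $\tM+\theta_i$ and variance $(k_i^2+l_i^2-2)/12$. Taking logarithms gives the asserted expansion, apart from the summand $E_1E_2+E_2E_3+E_3E_1$ of $\Omega_{k,l}$.

\emph{Step 4: One exchange.} The part of top degree of a minor is found by replacing $(1-\tau)^{a_i}$ with $e^{-M\tau}$ and the other powers of $1-\tau$ with $1$. Let $W(\lambda,\mu)$ be the determinant of the columns $\tau^re^{\lambda\tau}$ $(r<l_i)$ and $\tau^se^{\mu\tau}$ $(s<k_i)$ modulo $\tau^{\alpha_i}$. It is homogeneous of degree $E_i$ and invariant under a common translation of $\lambda$ and $\mu$. So it is a constant multiple of $(\lambda-\mu)^{E_i}$.

Raising the largest $r$ by one turns $W$ into $\partial_\lambda W$, and raising the largest $s$ turns it into $\partial_\mu W$. At $(\lambda,\mu)=(0,-M)$ these operations multiply $W$ by $E_i/M$ and $-E_i/M$.

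An exchange in column block $i$ raises the largest $r$ in row block $i+1$ and the largest $s$ in row block $i-1$. It also changes the sign $(-1)^r$ of the latter component, and it transposes two columns. Hence the resulting term is the principal term times $-E_{i+1}E_{i-1}M^{-2}+O(M^{-3})$. If the exchange is impossible, then $E_{i+1}E_{i-1}=0$. Summing over $i$ gives the missing summand.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I=I(\cQ,M)$, where $\alpha,\beta,\gamma$, and $M$ are positive.
\begin{itemize}
\item[(a)] If $\cQ$ is symmetric, then $R/I$ fails to have the weak Lefschetz property if and only if $\sigma$ and $M$ are both odd.
\item[(b)] If $\cQ$ is not symmetric, then the property fails for at most $\frac14(\alpha^2+\beta^2+\gamma^2)$ values of $M$. These are odd and at most $(\sigma+1)^{\sigma^2}$. In the bound on their number, $(\alpha,\beta,\gamma)$ may be replaced by any row of $\cQ$.
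\end{itemize}
\end{theorem}
\begin{proof}
(a) By Corollary~\ref{cor:regge}, we may permute the $l_i$ so that $\beta=\gamma$ and $B=C$. Then Theorem~\ref{thm:mirror} applies with $b=B$, $(h_1,e_1)=(d-A,0)$, and $(h_2,e_2)=(\alpha,\beta)$. The axial side lengths are $A$ and $M$, and $A\equiv\sigma\pmod 2$.

(b) The degree of $\Delta$ is at most $\max E_{k,l}\le\frac14\sum\alpha_i^2$. By fact (3), Corollary~\ref{cor:regge}, and Lemma~\ref{lem:expansion}, it suffices to prove that $\Delta=0$ forces $\cQ$ to be symmetric.

Assume $\Delta=0$. Then the maximum of $E_{k,l}$ is attained at least twice. Since
\[
 E_{k+1,l-1}-E_{k,l}=\sum l_i-\sum k_i-3,
\]
it is attained exactly at two solutions $(k,l)$ and $(k+1,l-1)$, where $\sum l_i=\sum k_i+3$. All other summands of $\Delta$ have degree at most $E_{k,l}-6$. Comparing the two expansions gives $c_{k,l}=c_{k+1,l-1}$ and $\Omega_{k,l}=\Omega_{k+1,l-1}$. The first equation says
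\begin{equation}\label{eq:factorials}
 \prod_ik_i!=\prod_i(l_i-1)!.
\end{equation}

To evaluate the second, put $\delta_i=k_i-l_i+1$, so that $\sum\delta_i=0$ and $\theta_i=\frac12(\delta_{i-1}-\delta_{i+1})$. For the two solutions, $E_i=\frac14\big(\alpha_i^2-(\delta_i\mp1)^2\big)$. Subtracting the value at $(k+1,l-1)$ from the value at $(k,l)$, we find the differences
\begin{align*}
 \delta_i&\quad\text{for }E_i, &\delta_i^3+\delta_i&\quad\text{for }E_i(k_i^2+l_i^2),\\
 -\tfrac34\textstyle\sum\delta_i^3&\quad\text{for }\textstyle\sum E_i\theta_i^2, &-\tfrac14\textstyle\sum\delta_i(\alpha_i^2-\delta_i^2)&\quad\text{for }E_1E_2+E_2E_3+E_3E_1.
\end{align*}
With $\kappa_i=k_i+\frac12$ and $\lambda_i=l_i-\frac12$, it follows that
\[
 0=\Omega_{k,l}-\Omega_{k+1,l-1}=-\frac1{12}\sum_i(\delta_i^3+3\delta_i\alpha_i^2)=-\frac13\sum_i(\kappa_i^3-\lambda_i^3).
\]
Also $\sum\kappa_i=\sum\lambda_i=\sigma/2$. By Newton's identities, there is therefore a constant $\eta$ with
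\[
 \prod_i(X+\kappa_i)-\prod_i(X+\lambda_i)=\eta\,(X+\sigma/2).
\]
If $\eta\neq0$, then the quotients $\prod_i(\nu+k_i)/(\nu+l_i-1)$ for $\nu=1,2,\ldots$ are all greater than one or all less than one. However, because $\sum k_i=\sum(l_i-1)$, their product converges to $\prod_i(l_i-1)!/k_i!$, which is one by \eqref{eq:factorials}. Hence $\eta=0$. So the $k_i$ and the $l_i-1$ form the same multiset, and $\cQ$ is symmetric.
\end{proof}

\begin{example}
For $I=(x^{M+7},y^{M+6},z^{M+5},x^2y^3z^4)$, the first two rows of $\cQ$ agree. So $R/I$ has the weak Lefschetz property if and only if $M$ is even. The region is neither mirror symmetric nor axes-central, so these failures are not among those listed in \cite[Theorem 10.9]{CN}.
\end{example}

\begin{example}\label{ex:sporadic}
By Lemma~\ref{lem:dual}, the pair $(\cQ,1)$ is regular if and only if $u^\alpha v^\beta w^\gamma$ occurs in
\begin{equation}\label{eq:3j}
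 (v-w)^A(w-u)^B(u-v)^C .
\end{equation}
For $\gamma\ge2$, consider $I=(x^4,y^{3\gamma+2},z^{3\gamma+1},xy^{2\gamma+1}z^\gamma)$. Here $M=1$ and $(A,B,C)=(3\gamma-1,1,2)$, and $\cQ$ is not symmetric. The relevant coefficient is $\pm\big(\binom{3\gamma-1}{\gamma}-2\binom{3\gamma-1}{\gamma-1}\big)=0$. Thus the exceptional set in Theorem~\ref{thm:main}(b) is nonempty for infinitely many arrays.
\end{example}

\subsection{The level case}\label{sub:level}

Let $I=(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma)$ with $\sigma=3j$. Then $M=t-j$, and the rows of $\cQ$ are
\[
 (\alpha,\beta,\gamma),\qquad(2j-\alpha,2j-\beta,2j-\gamma),\qquad(j,j,j).
\]
This array is symmetric if and only if two of $\alpha,\beta,\gamma$ agree.

\begin{theorem}\label{thm:level}
Assume $0<\alpha\le\beta\le\gamma\le2(\alpha+\beta)$, $\sigma=3j$, and $t\ge j$.
\begin{itemize}
\item[(a)] If $\alpha=\beta$ or $\beta=\gamma$, then $R/I$ fails to have the weak Lefschetz property if and only if $\sigma$ is odd and $t$ is even.
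\item[(b)] If $\alpha<\beta<\gamma$, then the property fails for at most $\sigma^2/12$ values of $t$, none of which exceeds $j+(\sigma+1)^{\sigma^2}$.
\item[(c)] If $\alpha<\beta<\gamma$, then the property holds for all $t$, provided $\alpha=1$, or $2(\alpha+\beta)-\gamma\le3$, or $\beta-\alpha\le3$, or $\gamma-\beta\le3$.
\end{itemize}
\end{theorem}

Parts (a) and (b) follow from fact (3) and Theorem~\ref{thm:main}, using the row $(j,j,j)$. For part (c) we need an orthogonality relation for Wilson polynomials \cite{Wi}. We prove it directly, since our parameters lie outside the usual range.

Let $p,q\in\frac12\ZZ$ be positive with $p-q\in\ZZ$, and let $r>\max\{p,q\}$. For $\xi\in q+\ZZ$ with $|\xi|\le\min\{p,q\}$, put
\[
 \omega(\xi)=\omega_{r,q}(\xi)=\frac{(-1)^{q+\xi}\,\Gamma(r+\xi)\Gamma(r-\xi)}{(p+\xi)!\,(p-\xi)!\,(q+\xi)!\,(q-\xi)!},
\]
and put $\omega(\xi)=0$ for the other $\xi\in q+\ZZ$. Let $\varepsilon\in\{0,1,2\}$ satisfy $\varepsilon\equiv2q\pmod2$, so that $\xi^\varepsilon\omega(\xi)$ is an even function. For a polynomial $f$ in $\xi^2$, define $\Lambda_\varepsilon(f)=\sum_\xi\xi^\varepsilon\omega(\xi)f$.

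\begin{lemma}\label{lem:wilson}
Put $s=r-p-q+\varepsilon/2$. Let $m\ge0$ be an integer with $g=m+s-1>0$.
\begin{itemize}
\item[(i)] The polynomial
\[
 W^\varepsilon_m=\sum_{k=0}^m\frac{(-m)_k(g)_k\,(r+\xi)_k(r-\xi)_k}{k!\,(r-p)_k(r-q)_k(r+\varepsilon/2)_k}
\]
has degree $m$ in $\xi^2$, and $\Lambda_\varepsilon(W^\varepsilon_mf)=0$ whenever $f$ has degree less than $m$ in $\xi^2$.
\item[(ii)] If $m-1+\varepsilon/2\le\min\{p,q\}$, then the form $\Lambda_\varepsilon(f_1f_2)$ is nondegenerate on the polynomials of degree less than $m$ in $\xi^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G(\xi)=(p+\xi)(q+\xi)(r-\xi)$. Then $G(\xi+1)\omega(\xi+1)=-G(-\xi)\omega(\xi)$. Consequently
\[
 \sum_\xi\omega(\xi)\big(h(\xi)G(\xi)+h(\xi+1)G(-\xi)\big)=0
\]
for every polynomial $h$. Taking $h=1$, $2\xi-1$, $\xi(\xi-1)$ for $\varepsilon=0,1,2$, respectively, yields
\[
 s\,\Lambda_\varepsilon(r^2-\xi^2)=(r-p)(r-q)(r+\varepsilon/2)\,\Lambda_\varepsilon(1).
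\]
Put $\varphi_k=(r+\xi)_k(r-\xi)_k$ and $\psi_i=(q+\xi)^{\underline i}(q-\xi)^{\underline i}$. Then $\varphi_k\psi_i\,\omega_{r,q}=(-1)^i\omega_{r+k,q-i}$. The last relation, applied to this weight, is a first order recurrence in $k$ with a one-dimensional space of solutions. For $i<m$ it gives constants $c_i$ with
\[
 \Lambda_\varepsilon(\varphi_k\psi_i)=c_i\,\frac{(r-p)_k(r-q)_k(r+\varepsilon/2)_k}{\Gamma(g+k)}\,f_i(k),\qquad
 f_i(k)=(r-q+k)_i\,(s+i+k)_{m-1-i}.
\]
Thus $\Lambda_\varepsilon(W^\varepsilon_m\psi_i)$ is a multiple of $\sum_k(-1)^k\binom mkf_i(k)$. This vanishes because $\deg f_i=m-1$, which proves (i).

Under the hypothesis of (ii), the even function $\xi^\varepsilon\psi_i\omega$ is nonzero at $\xi=\varepsilon/2$. So the functional $f\mapsto\Lambda_\varepsilon(f\psi_i)$ is nonzero, and hence $c_i\ne0$. At $k=q-r-i$, the polynomials $f_{i'}$ with $i'>i$ vanish, whereas $f_i$ takes the value $(-i)_i(\varepsilon/2-p)_{m-1-i}\ne0$. Therefore the $f_i$ are linearly independent, and $(f_i(k))_{0\le i,k<m}$ is invertible.
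\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}(c)]
By fact (3) and Corollary~\ref{cor:regge}, we may assume that $M=2N+1$ is odd and that all entries of $\cQ$ are positive. We drop the ordering of the distinct integers $\alpha,\beta,\gamma$. Note that $2(\alpha+\beta)-\gamma=3C$. After permuting columns, and possibly the first two rows, we have $\delta=\gamma-\beta>0$ and either $\alpha=1$ or $\delta\le3$.

\emph{Case 1: $\alpha=1$.} Here $\gamma-B=\beta-C=j-1$, so $\beta\ge j$, and $w$ is supported on the points $\gamma+i$ with $0\le i\le M$. Suppose $P\neq0$ lies in the kernel of the form in Proposition~\ref{prop:hankel}. Then $w(\gamma+i)P(\gamma+i)$ is a nonzero constant times $(-1)^i\binom Mi$. Since the $M$-th difference of $P$ vanishes, we get $\sum_i\binom Mi^2/w(\gamma+i)=0$, that is,
\[
 \sum_{i=0}^M(-1)^i\binom Mi\frac{(j-1+i)!}{(\gamma+i)!}\cdot\frac{(j-1+M-i)!}{(\beta+M-i)!}=0 .
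\]
By Euler's beta integral, this sum is a positive multiple of
\[
 \int_0^1\!\!\int_0^1(\tau_2-\tau_1)^M(\tau_1\tau_2)^{j-1}\big((1-\tau_1)(1-\tau_2)\big)^{\beta-j}(1-\tau_1)^\delta\,d\tau_1d\tau_2 .
\]
As $M$ is odd, symmetrizing replaces $(1-\tau_1)^\delta$ by $\frac12\big((1-\tau_1)^\delta-(1-\tau_2)^\delta\big)$. The integrand is then positive at all interior points off the diagonal, a contradiction.

\emph{Case 2: $\delta\le3$.} From $\delta\le2j-2$ we get $\delta\le j$. Put
\[
 \xi=\nu-\frac{n+\delta}2,\qquad p=N+\frac A2,\qquad q=N+\frac\alpha2,\qquad r=\frac{3j-\delta}2+N+1 .
\]
Then $r-p=C+1$ and $r-q=\beta+1$. Up to a constant sign, $w(\nu)=(\xi+r)_\delta\,\omega(\xi)$.

Let $\mathcal V$ be the space of polynomials of degree less than $M+\delta$ that are orthogonal, with respect to $\omega$, to all polynomials of degree less than $M$. By Proposition~\ref{prop:hankel}, we must show that $\mathcal V$ contains no nonzero multiple of $(\xi+r)_\delta$.

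If $\alpha$ is even, then $\omega$ is even. Lemma~\ref{lem:wilson}(ii) with $(\varepsilon,m)=(0,N+1)$ and $(2,N)$ shows that $\omega$ is nondegenerate on the polynomials of degree less than $M$. If $\alpha$ is odd, then $\omega$ is odd, and the choice $(\varepsilon,m)=(1,N+1)$ shows that it is nondegenerate on those of degree at most $M$. In both cases $\dim\mathcal V=\delta$. By Lemma~\ref{lem:wilson}(i), a basis of $\mathcal V$ consists of the first $\delta$ polynomials in the appropriate line below. The last column lists their parameters $g$.
\[
\begin{array}{lll}
 \alpha\text{ even:}&\xi W^2_N,\ W^0_{N+1},\ \xi W^2_{N+1};& g,\ g,\ g+1,\ \text{ where } g=\frac12(j-\delta)+1,\\[3pt]
 \alpha\text{ odd:}&W^1_N,\ W^1_{N+1},\ \xi W^1_{N+1};& g,\ g+1,\ g+1,\ \text{ where } g=\frac12(j-\delta+1).
\end{array}
\]
Each of these is even or odd. So it suffices to show that the $\delta\times\delta$ matrix of their values at $\xi=r,\ldots,r+\delta-1$ is invertible.

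Put $U=(C+1)(\beta+1)$ and $V=(C+2)(\beta+2)$. If $\delta\ge2$, then $U\le j^2$, because $C+\beta=2j-\delta$. The polynomial $W=W^\varepsilon_m$ with parameter $g$ satisfies $W(r)=1$ and
\begin{align*}
 W(r+1)&=1+\frac{mg(2r+1)}{(r+\varepsilon/2)U},\\
 W(r+2)&=1+\frac{4mg(r+1)}{(r+\varepsilon/2)U}+\frac{2m(m-1)g(g+1)(r+1)(2r+3)}{(r+\varepsilon/2)_2\,UV}.
\end{align*}
The case $\delta=1$ is now clear. Let $\delta=2$. For odd $\alpha$, the determinant is $2(N+g+1)/U>0$. For even $\alpha$, it is $g(2r+1)/U-1$, which is positive since $g(2r+1)=\frac12j(3j+M)>j^2$.

Let $\delta=3$ and $\alpha$ be even, so that $j=2g+1$ and $r=3g+N+1$. Subtract $r$ times the second column from the other two. The first row becomes $(0,1,0)$. With $Z=4N(g+1)(2r+3)/(UV)$, the complementary minor is
\begin{multline*}
 \det\begin{pmatrix}1-\frac{g(2r+1)}U&1+\frac{(N+1)(2r+1)}U\\[4pt] 2+\frac{4g(N-r-1)}U-gZ&2+\frac{4(N+1)(r+g+2)}U+(N+1)Z\end{pmatrix}\\
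 =(N+g+1)\Big(\frac6U+Z-\frac{4g(N+1)(2r+1)}{U^2}\Big).
\end{multline*}
Put $\mu=\frac19(\alpha-\beta)(\alpha-\gamma)\ne0$. Then $U=2g(2g+1)-\mu$ and $V=U+4g+2$. Using also $(N+1)(2r+1)=N(2r+3)+6g+3$, the minor equals
\[
 -\frac{2\mu\,(N+g+1)\big(3V+2N(2r+3)\big)}{U^2V}\ne0 .
\]

Finally, let $\delta=3$ and $\alpha$ be odd, so that $j=2g+2$. Put $\kappa=8(r+1)/(2r+1)$. The values of $W^1_{N+1}-W^1_N$ at $r+1$ and $r+2$ are
\[
 D_1=\frac{2(N+g+1)}U,\qquad D_2=\frac{\kappa(N+g+1)}U\Big(1+\frac{2N(g+1)}V\Big).
\]
Up to sign, the determinant is $2D_1W^1_{N+1}(r+2)-D_2W^1_{N+1}(r+1)$, which equals
\begin{equation}\label{eq:last}
 \frac{\kappa(N+g+1)}U\left(\frac{j\big(V+N(V-U)+2N(N+1)\big)}{UV}-\frac1{2r+2}\right).
\end{equation}
This is positive, because $V>U$ and $j/U\ge1/j>1/(2r+2)$.
\end{proof}

\begin{remark}
For $(\alpha,\beta,\gamma)=(1,4,7)$, the expression in large parentheses in \eqref{eq:last} is
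\[
 \frac{(2N+7)(2N^2+16N+27)}{45(2N+13)}.
\]
With $t=2N+5$, its quadratic factor is $\frac12(t^2+6t-1)$. This is the factor found by interpolation in \cite[Subsection 11.3]{CN}.
\end{remark}

\section{What remains open}\label{sec:open}

By Theorem~\ref{thm:level}, any further exception to the conjecture of Migliore, Mir\'o-Roig, and Nagel satisfies \eqref{eq:open}, and each triple admits only finitely many. Excluding them appears to be a Diophantine problem.

Indeed, up to a nonzero factor, the coefficient of $u^\alpha v^\beta w^\gamma$ in \eqref{eq:3j} is the Wigner $3j$ symbol with Regge array $\cQ$ \cite{Re}. For $M=1$, the symmetries in Corollary~\ref{cor:regge} are Regge's, and the exceptions in Theorem~\ref{thm:main}(b) are the nontrivial zeros of the $3j$ symbols. These have been studied at length (see \cite{Pa}), but we know of no classification. Interchanging the last two rows of a level array shows that the case $t=j+1$ of the conjecture amounts to the following question.

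\begin{question}
Let $0<\alpha<\beta<\gamma\le2j$ and $\alpha+\beta+\gamma=3j$. Suppose $u^\alpha v^\beta w^\gamma$ does not occur in $\big((v-w)(w-u)(u-v)\big)^j$. Must $(\alpha,\beta,\gamma)$ be $(2,9,13)$ or $(3,7,14)$?
\end{question}

\end{document}
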